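# Full abstraction for polymorphism, recursive types and general references in guarded domain theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a fully abstract denotational model of the call-by-value λ-calculus with recursive types, impredicative universal and existential types, and ML-style general references. There is no restriction on types. Programs denote state-passing functions in a guarded recursive domain. The model consists of the elements invariant under all binary step-indexed Kripke logical relations, ordered by relatedness. The main step is a completeness theorem: one program contextually approximates another exactly when some logical relation relates their denotations. The proof uses neither biorthogonal closure nor a definability theorem for the domain.

## 1. Introduction

Møgelberg and Paviotti [MP] model recursive types using guarded recursion. Their model counts steps, so they add a logical relation that ignores steps, and prove that related denotations come from contextually equivalent programs. Their stated aim is to reach languages with general references. We treat general references together with polymorphism, and we also prove the converse implication.

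### Previous results

- **Models of the whole language.** Birkedal, Støvring and Thamsborg [BST] give an adequate realisability model. Sterling, Gratzer and Birkedal [SGB] give a model in guarded type theory, in which the equations for reading hold up to a step. Neither proves full abstraction.
- **Game and trace models.** Fully abstract models exist for monomorphic general references [AHM, L07, T, MT], and for polymorphism with state but without ML-style reference types [L10]. For polymorphism with ML-style references, Jaber and Tzevelekos [JT] give a sound trace model. They prove it fully abstract only when polymorphic references satisfy inhabitation conditions. The obstacle is that aliasing between `ref α` and `ref int` discloses information about α.
- **Operational methods.** Environmental bisimulations [Su] and the logical relation of Dreyer, Neis and Birkedal [DNB] are complete for the whole language. Both relate program texts. The second obtains completeness by biorthogonal closure over syntactic continuations.
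- **Full abstraction through logical relations.** This is known for PCF [ORi], pure call-by-value FPC [RS], and a class of simply typed effectful calculi [KKS], using relations of varying arity that capture definability. For Algol-like local state it is known up to second-order types [Si, ORe]. The completeness results of [LNZ] for binary monadic logical relations stop at first-order types.

To my knowledge, no fully abstract denotational model of the whole language was known.

### The result

Section 3 interprets each term M as an element ⟦M⟧ of a guarded domain. Section 4 defines *logical relations* on this domain. An element is *parametric* if every logical relation relates it to itself. The model 𝓜 consists of the parametric elements, under the preorder ≲ generated by "related by some logical relation", with equivalent elements identified. These definitions mention types, but no terms, contexts or reductions.

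**Theorem.** For terms Δ;Γ ⊢ M, N : τ the following are equivalent.

- (a) M contextually approximates N.
- (b) Every complete trace of M is a trace of N (Section 5).
- (c) Some logical relation relates ⟦M⟧ to ⟦N⟧.
- (d) ⟦M⟧ ≲ ⟦N⟧ in 𝓜.
- (e) Every closed context of unit type, built from term formers and arbitrary parametric elements, that terminates on ⟦M⟧ also terminates on ⟦N⟧.

Moreover, one logical relation witnesses (c) for all such pairs at once.

The equivalence (a)⇔(d) is full abstraction, and (a)⇔(c) is completeness of binary logical relations at all types. The equivalence (a)⇔(b) gives a fully abstract trace semantics without inhabitation conditions. Its traces record reads and writes individually, so they are less economical than those of [JT].

### Method and credit

The domain contains functions that time their arguments, scan the heap or undo side effects. These distinguish equivalent programs. The usual remedy is to prove that invariant elements are approximately definable. We avoid this. With higher-order store, equivalent programs interact with their environment in lock-step, except along interactions that can never be completed. We turn these interactions into the worlds of a logical relation, and use induction on the step index to handle arbitrary related semantic arguments.

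Several ingredients are borrowed. Invariance under all relations preserved by the primitives follows Sieber and O'Hearn–Riecke. Public transitions and dead worlds adapt [DNB]. Type names in worlds occur in [NDR], and the inductive treatment of first-order structure occurs in [HDNV]. The symbolic machine and the tests follow [L07], with explicit observations as in [Su]. Kripke worlds and operational traces are combined in [JTa]. The new step is Lemma 5, which turns trace inclusion into a logical relation on the full semantic function space.

## 2. The language

Types and terms are

τ ::= α | 1 | τ×τ | τ+τ | τ→τ | μα.τ | ∀α.τ | ∃α.τ | ref τ

e ::= x | λx.e | Λα.e | case e {x.e | x.e} | unpack e as ⟨α,x⟩ in e | o(e,…,e).

Terms carry type annotations, which we suppress, and typing is standard. The operators o are of three kinds.

- *Constructors:* (), pairing, in₁, in₂, fold and pack_σ.
- *Destructors:* π₁, π₂, unfold, application e e′ and type application e[σ].
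- *Store operators:* new, ! and :=, at every type.

One may add a pointer equality test as a further store operator, either for references of the same type or for references of any two types. The proof is the same for all three languages.

*Values* are built by constructors from variables, λ-abstractions and Λ-abstractions. A *pattern* is a value built by constructors from variables alone. A *function type* is an arrow or universal type. We use the usual abbreviations let, sequencing, bool = 1+1 and if. Recursive types provide a divergent term Ω at every type.

Evaluation is call-by-value and left to right, with evaluation contexts K. A configuration (s,e) has a store s, which is a finite list of values. Locations are positions in s, and new appends to s. Locations are values, and occur only at run time. A *β-step* contracts (λx.e)v or (Λα.e)[σ].

We allow configurations to contain *names*, which are free variables of closed function type. We use standard type soundness in the following form.

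- Reduction preserves typing.
- A well-typed configuration diverges, reaches a value, or reaches K[f v] or K[f[σ]] for a name f.
- A value of function type is an abstraction or a name. Values of other types have the usual canonical forms.

We say that M *contextually approximates* N, written M ≤ctx N, if termination of C[M] from the empty store implies termination of C[N], for every location-free closing context C of type 1.

## 3. The guarded domain

We use complete ordered families of equivalences, that is, complete bisected ultrametric spaces. Such a space has decreasing equivalence relations =ₙ, where =₀ is total and the intersection of all =ₙ is equality. Maps are non-expansive. These spaces form a full subcategory of the topos of trees [BMSS].

The space ▷X has the elements of X, and its relation =ₙ₊₁ is the relation =ₙ of X. The guarded lifting LX ≅ X + ▷LX of [MP] has elements ⊥ and δʲ(x), for j ≥ 0 and x ∈ X. The delay map δ is injective and fixes ⊥.

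Let Tree(X) be the space of finite trees

a ::= () | ℓ | (a,a) | in₁ a | in₂ a | fold a | pack a | fun F  (ℓ ∈ ℕ, F ∈ X).

For n ≥ 1, two trees are =ₙ if they agree except at corresponding X-leaves, and those leaves are =ₙ. Define

V ≅ Tree(▷(V → Comp)),  Heap = V\*,  Comp = Heap → L(Heap × V).

All recursive occurrences lie under ▷. A solution therefore exists, because every locally contractive mixed-variance functor on non-empty spaces has a fixed point [AR, BMSS]. Here V → Comp is the space of *all* non-expansive maps.

Elements of L(Heap × V) are *outcomes*. We write o ↓ (h,a) if o = δʲ(h,a) for some j. The monad operations and application are:

- (ret a) h = (h,a).
- (c ≫= k) h = δʲ(k a h′) if c h = δʲ(h′,a), and ⊥ if c h = ⊥.
- ((fun F)·a) h = δ(F a h).

Each operator o has a meaning ô : Vᵏ → Comp. Application is (·), and type application is application to (). The other operators build or take apart a tree, or perform the evident heap operation, without delay. An argument of the wrong shape, or a dangling location, gives ⊥.

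For an environment η, put

- ⟦x⟧η = ret η(x),
- ⟦λx.e⟧η = ret fun(a ↦ ⟦e⟧η[x↦a]),
- ⟦Λα.e⟧η = ret fun(a ↦ ⟦e⟧η),
- ⟦o(e₁,…,eₖ)⟧η = ⟦e₁⟧η ≫= (a₁ ↦ … ⟦eₖ⟧η ≫= (aₖ ↦ ô(a₁,…,aₖ))).

The forms case and unpack evaluate their first argument, inspect its root and continue, without delay. Types are erased.

For a value v we have ⟦v⟧η = ret |v|η for some |v|η ∈ V, with |ℓ|η = ℓ. We extend |·| pointwise to stores. Structural induction and the monad laws give

⟦e[v/x]⟧η = ⟦e⟧η[x ↦ |v|η]  and  ⟦K[e]⟧η = ⟦e⟧η ≫= ⟦K⟧η,

where ⟦K⟧η a = ⟦K[y]⟧η[y↦a] for fresh y.

**Lemma 1 (evaluation).** Let (s,e) be well typed, let γ assign an element fun F_f to each name f, and put o = (⟦e⟧γ)(|s|γ).

1. If (s,e) diverges, then o = ⊥.
2. If it reaches (s′,v) using k β-steps, then o = δᵏ(|s′|γ, |v|γ).
3. If it reaches (s′,K[f v]) using k β-steps, then o = δᵏ⁺¹((F_f(|v|γ) ≫= ⟦K⟧γ)(|s′|γ)). The same holds for K[f[σ]], with () in place of |v|γ.

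*Proof.* By the two equations above, a β-step removes exactly one δ from the outcome, and any other step leaves the outcome unchanged. This gives 2 and 3.

For 1, count the destructors, store operators, cases and unpacks that are not under an abstraction. Values contain none, so every step other than a β-step decreases this count. An infinite reduction therefore has infinitely many β-steps. So o is in the image of δᵏ for every k, and o = ⊥. ∎

## 4. Logical relations and the model

A *frame* consists of the following data.

1. A set W of worlds, with a root w₀, a preorder ⊑ (*extension*) and a smaller preorder ≤ (*public extension*). There is a ⊑-upward closed set of *dead* worlds, and no w ≥ w₀ is dead.
2. Sets Δ_w of type names, increasing along ⊑. Let Ty(w) be the set of types over Δ_w. Type names and types ref σ are called *atomic*.
3. Relations Hⁿ(w) ⊆ Heap², decreasing in n. The pair of empty heaps belongs to every Hⁿ(w₀).
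4. For each atomic τ ∈ Ty(w), relations Rⁿ_τ(w) ⊆ V², decreasing in n and increasing along ⊑.

Intuitively, a world is dead when the two runs have fallen out of step but the left run can no longer finish.

A frame determines relations O on outcomes, E on computations and R on values, at every τ ∈ Ty(w).

**Outcomes.** (o₁,o₂) ∈ Oⁿ_τ(w) if, whenever o₁ = δʲ(h₁,a₁) with j ≤ n, there are w\* ≥ w, h₂ and a₂ such that

- (h₁,h₂) ∈ Hⁿ⁻ʲ(w\*) and (a₁,a₂) ∈ Rⁿ⁻ʲ_τ(w\*), and
- w\* is dead or o₂ ↓ (h₂,a₂).

**Computations.** (c₁,c₂) ∈ Eⁿ_τ(w) if (c₁h₁, c₂h₂) ∈ Oᵐ_τ(w′) for all m ≤ n, w′ ⊒ w and (h₁,h₂) ∈ Hᵐ(w′).

**Values.** At a non-atomic type, Rⁿ(w) contains exactly the following pairs.

| Type | Pair | Condition |
|---|---|---|
| 1 | (), () | none |
| σ×τ | (a₁,b₁), (a₂,b₂) | (a₁,a₂) ∈ Rⁿ_σ(w) and (b₁,b₂) ∈ Rⁿ_τ(w) |
| τ₁+τ₂ | inₖ a₁, inₖ a₂ | (a₁,a₂) ∈ Rⁿ_{τₖ}(w) |
| μα.τ | fold a₁, fold a₂ | (a₁,a₂) ∈ Rⁿ_{τ[μα.τ/α]}(w) |
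| ∃α.τ | pack a₁, pack a₂ | (a₁,a₂) ∈ Rⁿ_{τ[σ/α]}(w) for some σ ∈ Ty(w) |
| σ→τ | fun F₁, fun F₂ | (F₁a₁, F₂a₂) ∈ Eᵐ_τ(w′) for all m < n, w′ ⊒ w, (a₁,a₂) ∈ Rᵐ_σ(w′) |
| ∀α.τ | fun F₁, fun F₂ | (F₁(), F₂()) ∈ Eᵐ_{τ[σ/α]}(w′) for all m < n, w′ ⊒ w, σ ∈ Ty(w′) |

This is a recursion on n and then on the left tree. The relations R and E decrease in n and increase along ⊑. We call this property *monotonicity*.

**Definition.** A frame Π is a *logical relation* if the store operators preserve it. That is, for every instance of a store operator o at types in Ty(w), with result type ρ, the map ô sends arguments related by Rⁿ(w) to computations related by Eⁿ_ρ(w).

An *element* of sort (Δ;Γ;τ) is a non-expansive map p : V^Γ → Comp. We write p Π q if

(pη₁, qη₂) ∈ Eⁿ_{τζ}(w)

for all n, w and ζ : Δ → Ty(w), and all environments with (η₁x, η₂x) ∈ Rⁿ_{σζ}(w) for each x:σ in Γ.

**Definition.** An element p is *parametric* if p Π p for every logical relation Π. On the parametric elements of a given sort, ≲ is the reflexive transitive closure of "p Π q for some logical relation Π". The poset 𝓜(Δ;Γ;τ) is the quotient of this preorder.

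**Lemma 2 (fundamental lemma).** Let Π be a logical relation.

1. Weakening and every term former, read as operations on elements, send Π-related arguments to Π-related results.
2. Suppose p Π q, where p and q are closed and of type 1. If p terminates on the empty heap, so does q.

*Proof.* We first establish three rules.

*(ret)* If (a₁,a₂) ∈ Rⁿ_τ(w), then (ret a₁, ret a₂) ∈ Eⁿ_τ(w). Take the current world as witness.

*(bind)* Suppose (c₁,c₂) ∈ Eⁿ_σ(w). Suppose also that (k₁a₁, k₂a₂) ∈ Eᵐ_τ(w′) for all m ≤ n, w′ ⊒ w and (a₁,a₂) ∈ Rᵐ_σ(w′). Then (c₁ ≫= k₁, c₂ ≫= k₂) ∈ Eⁿ_τ(w).

Indeed, take heaps in Hᵐ(w′) on which the left composite finishes within m delays, j of them in c₁. The first hypothesis gives w″ ≥ w′ with heaps and values related at index m−j. The second, applied at (m−j, w″), gives w\* ≥ w″. If w\* is not dead, neither is w″. Then both parts of the right composite terminate with the required results.

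*(app)* If (g₁,g₂) ∈ Rⁿ_{σ→τ}(w) and (a₁,a₂) ∈ Rⁿ_σ(w), then (g₁·a₁, g₂·a₂) ∈ Eⁿ_τ(w), and likewise for ∀.

Indeed, take heaps in Hᵐ(w′) with m ≤ n. Application adds a delay, so there is nothing to prove if m = 0. Otherwise use the function clause at m−1 < n, together with Hᵐ ⊆ Hᵐ⁻¹.

Now consider part 1. Weakening is immediate, and variables use (ret). The formers λ and Λ use (ret), the function clauses and monotonicity; for Λ we extend ζ by the given type. For every other former, (bind) reduces the claim to the case where the evaluated arguments are related values. Then:

- the two applications use (app);
- store operators use the definition of a logical relation;
- constructors, projections and unfold use the table and (ret);
- for case, related values select the same branch;
- for unpack, we extend ζ by the witness type, which leaves the result type unchanged.

For part 2, suppose p takes j delays. Apply Eʲ₁(w₀) to the empty heaps. The witness w\* ≥ w₀ is not dead, so q terminates. ∎

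Consequently parametric elements are closed under all term formers, and every ⟦M⟧ is parametric. Each former is ≲-monotone in each argument, because its other arguments are related to themselves by every Π. Thus 𝓜 is a compositional model.

## 5. Traces

A *library* 𝐌 is a family of terms Δ_κ;Γ_κ ⊢ M_κ : τ_κ. A single term is a one-element library. We describe a dialogue between a library and an observer who refers to values only through typed variables.

### Histories

A *history* t is a finite sequence of *exchanges*, each a request with its reply. It determines:

- a set Δ_t of type variables;
- a context Γ_t of *handles*, with types over Δ_t, some of which are *names*;
- a stack of *pending calls*, each labelled by two types (ι,ρ).

All three are initially empty. Variables introduced by an exchange are fresh and are determined by its position. Types and patterns in requests are over the current Δ_t;Γ_t.

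There are three simple requests.

- **name f:φ**, for a function type φ. This adds the name f:φ and has a trivial reply.
- **case x**, for a handle x:τ₁+τ₂. A reply **inₖ y** adds y:τₖ.
- **open x**, for a handle x:∃α.τ. The reply **⟨α,y⟩** adds α and y:τ.

There are three *evaluating* requests, each with a *result type* ρ.

- **run o(u₁,…,uₖ)**, for an operator o and patterns uⱼ such that this term has type ρ.
- **start κ(ζ,ū)**, where ζ instantiates Δ_κ and the patterns ū have types Γ_κζ. Here ρ = τ_κζ.
- **resume u**, where the top pending call has label (ι,ρ) and u is a pattern of type ι. This pops that call.

An evaluating request has one of three replies.

- **ret y** adds y:ρ.
- **call f y**, for a name f:σ→ι, adds y:σ and pushes a call labelled (ι,ρ).
- **call f α**, for a name f:∀α.ι, adds α and pushes a call labelled (ι,ρ).

A history is *complete* if its stack is empty.

### The machine

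The machine for 𝐌 holds a store s, an evaluation context for each pending call, and a substitution θ. The substitution sends Δ_t to closed types and handles to run-time values, which may contain names. Initially everything is empty.

On name f, the machine sets θ(f) = f. On case x or open x, it takes θ(x) apart, replies accordingly, and records the components in θ.

On an evaluating request, it evaluates one of the following terms in the store s:

- o(ū)θ, for run;
- (M_κζ)[ū/Γ_κ]θ, for start;
- K[uθ], for resume, where K is the context of the popped call.

If evaluation diverges, there is no reply. If it reaches a value v, the reply is ret y, with θ(y) = v. If it reaches K′[f v] or K′[f[σ]], the reply is call f y or call f α, with θ(y) = v or θ(α) = σ, and K′ is saved for the new pending call. The machine keeps the resulting store.

By type soundness the state remains well typed. If x:τ is a handle, then θ(x) has type τθ. A saved context with label (ι,ρ) has hole type ιθ and result type ρθ. Hence the machine is deterministic and fails to reply only by diverging.

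Let Tr(𝐌) be the set of histories it produces, called *traces*. This set is closed under prefixes. Let CTr(𝐌) be the set of complete traces.

### Tests

**Lemma 3.** For each complete history t there is a context C_t of type 1, with one hole for each κ mentioned in t, such that C_t[𝐌] terminates if and only if t ∈ Tr(𝐌). The context depends only on t and the types of the library.

*Proof.* At a function type, write abs ξ.e for λξ.e or Λξ.e, and write e ξ for the matching application. Put off = abs ξ.Ω.

Let t have L exchanges, and let tₖ be its prefix of length k. Let Aₖ be the type ι of the top pending call of tₖ, or 1 if there is none. By downward induction we define terms Tₖ : Aₖ. They may use the type variables and handles of tₖ, variables z_κ, and the following *control cells*:

- c_f : ref φ, for each name f:φ;
- d : ref(ρ→A), for each pending call labelled (ι,ρ), where A is the type ι of the call below it, or 1 if there is none.

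Put T_L = (). For k < L, the term Tₖ depends on exchange k+1.

| Exchange | Tₖ |
|---|---|
| name f | let c_f = new off in let f = abs ξ.(!c_f) ξ in Tₖ₊₁ |
| case x, with reply inⱼ y | case on x, with y.Tₖ₊₁ as branch j and Ω as the other branch |
| open x, with reply ⟨α,y⟩ | unpack x as ⟨α,y⟩ in Tₖ₊₁ |
| run e | let d = new off in (arm; let r = e in (!d) r) |
| start κ(ζ,ū) | as for run, with e = z_κ[Δ_κζ] ū () |
| resume u | arm; u, where d is the cell of the popped call |

Here arm is the assignment

c := abs ξ.(c := off; Tₖ₊₁).

If the recorded reply is ret ξ, then c is d. If it is call f ξ, then c is c_f, and d becomes the cell of the new pending call.

These terms are well typed. In particular, Tₖ₊₁ lies within the scope of all earlier handles and type variables. The variable α bound by open is fresh, so it does not occur in Aₖ.

The context C_t binds each relevant z_κ to ΛΔ_κ.λΓ_κ.λ\_.[·]_κ and then runs T₀.

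We claim that if tₖ ∈ Tr(𝐌), then C_t[𝐌] reaches

J₁[K₁[… Jₘ[Kₘ[Tₖθ]] …]],  where Jᵢ = (let r = [·] in (!dᵢ) r).

Here θ and K₁,…,Kₘ are the machine's data after tₖ, and dᵢ is the cell of the i-th pending call. Each name f is replaced by its stub abs ξ.(!c_f) ξ, and the variables for z_κ and the cells are replaced by their values. The store consists of the machine's store, up to an injective renaming of locations, together with control cells that all contain off.

We prove the claim by induction on k, and show at the same time that the program diverges at the first exchange the machine does not produce. For simple requests both statements are immediate from the table.

For an evaluating request, the program arms exactly one control cell. It then evaluates the machine's term directly inside the frame let r = [·] in (!d) r. For start, this follows some β-steps that instantiate z_κ. Each machine step is matched by the same program step, because reduction never inspects a name except by applying it. These steps touch no control cell. There are three possibilities.

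- The machine diverges. Then so does the program.
- The machine returns a value. Then the program applies the contents of d to it.
- The machine calls f. Then the stub applies the contents of c_f to the argument.

If the reply is the recorded one, the cell used is the armed one. It resets itself, binds ξ and runs Tₖ₊₁, which proves the claim for k+1. Otherwise the cell contains off, and the program diverges.

Finally, if t ∈ Tr(𝐌), the program reaches T_L = () with m = 0, because t is complete. ∎

## 6. From trace inclusion to a logical relation

Fix libraries 𝐌₁ and 𝐌₂ of the same types, with CTr(𝐌₁) ⊆ Tr(𝐌₂). We construct a logical relation that relates their components.

### The frame

A world is a triple w = (t,γ₁,γ₂). Here t ∈ Tr(𝐌₁), and each γᵢ assigns an *arbitrary* element fun F ∈ V to each name of t. Let st(w) be the list of positions in t of the pending calls. Define:

- w ⊑ w′ if all three components of w′ extend those of w;
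- w ≤ w′ if in addition st(w) = st(w′);
- w is dead if t ∉ Tr(𝐌₂);
- Δ_w = Δ_t, and the root is the empty history.

Dead worlds are upward closed, because Tr(𝐌₂) is closed under prefixes. A public extension of the root is a complete trace of 𝐌₁, so it is not dead. This is the only use of trace inclusion.

Side 1 is *active* at every world. Side 2 is active at worlds that are not dead. For an active side i, let θᵢ and sᵢ be the substitution and store of machine i after t, and put

ηᵢʷ(x) = |θᵢ(x)|γᵢ  and  hᵢʷ = |sᵢ|γᵢ.

A pattern u *represents* (a₁,a₂) at w if aᵢ = |u|ηᵢʷ for each active side i. This property persists along ⊑.

Complete the frame as follows.

- For atomic τ, Rⁿ_τ(w) is the set of pairs represented at w by some handle of type τ.
- The world w is *n-valid* if (γ₁f, γ₂f) ∈ Rⁿ_φ(w) for each of its names f:φ.
- (h₁,h₂) ∈ Hⁿ(w) if w is n-valid and hᵢ = hᵢʷ for each active side i.

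This definition is not circular. Names have function types, and Rⁿ at a function type depends only on R and H at indices below n. So H and R are defined together by recursion on n. The frame conditions follow directly.

By monotonicity, an n-valid world is m-valid for all m ≤ n, and so is any extension of it with no new names. If w is n-valid, then Hⁿ(w) is non-empty.

Write w ≤ₙ w′ if w ≤ w′ and Hⁿ(w) ⊆ Hⁿ(w′). This is a preorder, and it preserves n-validity.

### Related values can be named

**Lemma 4.** Let w be n-valid and (a₁,a₂) ∈ Rⁿ_τ(w). Then there are w′ ≥ₙ w and a pattern u:τ that represents (a₁,a₂) at w′.

*Proof.* We use induction on the tree a₁. At an atomic type, a suitable handle exists by definition.

At a function type, append name f:τ and set γᵢ(f) = aᵢ. This changes neither the stack nor the stores. The new world is n-valid by monotonicity, and f represents the pair.

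At any other type, a₁ and a₂ have the same root constructor and related components. Apply the induction hypothesis to the components in turn, and then apply the constructor to the resulting patterns. For pack, use the witness type supplied by R. ∎

### Outcomes of requests

Let q be an evaluating request at w. Let S(w,q) be st(w), with its top removed if q is resume. For each active side, let outᵢ(w,q) be the outcome of the configuration that machine i evaluates. By the substitution equations, it is the following computation applied to hᵢʷ:

- ô(|ū|ηᵢʷ), for run o(ū);
- ⟦M_{i,κ}⟧(|ū|ηᵢʷ), for start κ(ζ,ū);
- ⟦Kᵢ⟧γᵢ(|u|ηᵢʷ), for resume u, where Kᵢ is the context of the popped call.

If machine 1 does not reply, then out₁(w,q) = ⊥ by Lemma 1. Otherwise, appending the exchange gives a world w′. For each side active at w′, define the *residual* rᵢ(w′) as follows, with ηᵢ and hᵢ taken at w′.

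- After ret y, it is (hᵢ, ηᵢy).
- After call f y, it is (Fᵢ(ηᵢy) ≫= ⟦Kᵢ′⟧γᵢ) hᵢ. Here γᵢf = fun Fᵢ, and Kᵢ′ is the newly saved context.
- After call f α, it is the same with () in place of ηᵢy.

Lemma 1 gives, for each side active at w′,

**(1)**  outᵢ(w,q) = δ^{kᵢ} rᵢ(w′),

where kᵢ is the number of β-steps taken, plus one if the reply is a call.

For a stack S, define Oⁿ_ρ(w,S) like Oⁿ_ρ(w), but require w\* ⊒ w and st(w\*) = S of the witness. Thus Oⁿ_ρ(w) = Oⁿ_ρ(w, st(w)). If w is dead, membership does not depend on the second outcome, so we allow that outcome to be undefined.

The following rule is immediate from the definition.

**(2)** Suppose w ⊑ w′ and o₁ = δᵏo₁′. Suppose that w′ is dead, or that o₂ and o₂′ differ only by finitely many delays. If k > n, or if (o₁′,o₂′) ∈ Oⁿ⁻ᵏ_ρ(w′,S), then (o₁,o₂) ∈ Oⁿ_ρ(w,S).

### The main lemma

**Lemma 5.** The following hold for every n and every n-valid world w.

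- **(A)** For each handle x:τ of w, there is w′ ≥ₙ w at which x represents a pair in Rⁿ_τ(w′).
- **(B)** If w ends with ret y, where y:ρ, then (r₁(w), r₂(w)) ∈ Oⁿ_ρ(w, st(w)).
- **(C)** If q is an evaluating request at w with result type ρ, then (out₁(w,q), out₂(w,q)) ∈ Oⁿ_ρ(w, S(w,q)).
- **(D)** Suppose w ends with a call to f:φ labelled (ι,ρ), and (γ₁f, γ₂f) ∈ Rⁿ⁺¹_φ(w). Then (r₁(w), r₂(w)) ∈ Oⁿ_ρ(w,S), where S is st(w) without its top.

*Proof.* We use strong induction on n. For each n we prove the statements in the order given.

**(A).** We use an inner induction on the tree η₁ʷ(x). Atomic types are immediate from the definition, and the unit type follows from canonical forms.

For a product, sum, recursive or existential type, append respectively

- run π₁x and run π₂x,
- case x,
- run unfold x, or
- open x.

Machine 1 replies with handles for the components. No stack, store or set of names changes, so this is a ≤ₙ-extension. Apply the inner induction hypothesis to the component handles in turn, and reassemble the resulting pairs with the root constructor of η₁ʷ(x). In the existential case, the witness type is the new type name.

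The reassembled pair lies in Rⁿ_τ. If side 2 is still active, machine 2 gave the same replies, so its value has the same constructor and the represented components. Hence x represents the pair.

Now let τ = σ→ρ. By canonical forms, ηᵢʷ(x) = fun Fᵢ on each active side. If w is dead, put F₂ = F₁. We show that (fun F₁, fun F₂) ∈ Rⁿ_τ(w). By monotonicity it suffices to take

m < n,  w′ ⊒ w,  (b₁,b₂) ∈ Rᵐ_σ(w′),  (h₁,h₂) ∈ Hᵐ(w′),

and to prove (F₁b₁h₁, F₂b₂h₂) ∈ Oᵐ_ρ(w′).

Lemma 4 gives w″ ≥ₘ w′ and a pattern u representing (b₁,b₂). Let q be run x u. On each side active at w″ we have outᵢ(w″,q) = δ(Fᵢbᵢhᵢ).

If machine 1 does not reply, then F₁b₁h₁ = ⊥ and we are done. Otherwise let w‴ be the resulting world, which is m-valid, and let k = k₁ in (1). The evaluated term applies a function value, so k ≥ 1 and

F₁b₁h₁ = δᵏ⁻¹ r₁(w‴).

If w‴ is not dead, then F₂b₂h₂ and r₂(w‴) differ only by delays. By (2) we may assume k−1 ≤ m. It then suffices to apply (B) or (D) to w‴ at the index m−k+1, which is below n.

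For (D), the called name f must be related at index m−k+2. There are two cases.

- If k ≥ 2, this follows from m-validity.
- If k = 1, no β-step preceded the call, so θ₁(x) is the name f itself. Then f is already a name of w. Since w is n-valid and n ≥ m+1, the hypothesis again holds.

The case τ = ∀α.ρ is the same, using run x[σ] for the given σ ∈ Ty(w′). It does not need Lemma 4.

**(B).** Apply (A) to y. The resulting world is the required witness.

**(C).** If machine 1 does not reply, then out₁ = ⊥. Otherwise the resulting world w′ is n-valid, and (1) holds. Put k = k₁. By (2) we may assume k ≤ n and work with the residuals at index n−k.

If the reply is a return, use (B) at n−k ≤ n. If it is a call, then k ≥ 1, and we use (D) at n−k < n. Its additional hypothesis follows from n-validity, since n−k+1 ≤ n.

**(D).** Write γᵢf = fun Fᵢ, let Kᵢ be the context saved for the top call, and choose (h₁,h₂) ∈ Hⁿ(w).

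If the reply is call f y, then (A) gives w′ ≥ₙ w at which y represents a pair (a₁,a₂) related at index n. If it is call f α, put w′ = w and a₁ = a₂ = (), and instantiate the ∀-clause at α ∈ Ty(w). In both cases the hypothesis on f gives

(F₁a₁h₁, F₂a₂h₂) ∈ Oⁿ_ι(w′).

If F₁a₁h₁ does not finish within n delays, neither does r₁(w), and we are done. So suppose F₁a₁h₁ = δʲ(h₁′,b₁) with j ≤ n. We obtain w″ ≥ w′, h₂′ and b₂ such that

- (h₁′,h₂′) ∈ Hⁿ⁻ʲ(w″) and (b₁,b₂) ∈ Rⁿ⁻ʲ_ι(w″), and
- w″ is dead or F₂a₂h₂ ↓ (h₂′,b₂).

Lemma 4 gives w‴ ≥ₙ₋ⱼ w″ and a pattern u:ι representing (b₁,b₂).

All these extensions are public, and stacks record positions. So the top pending call of w‴ is still the call we started with, and its saved contexts are still the Kᵢ. Thus q = resume u is a request at w‴, and S(w‴,q) = S. On each side active at w‴,

outᵢ(w‴,q) = ⟦Kᵢ⟧γᵢ bᵢ hᵢ′.

Therefore r₁(w) = δʲ out₁(w‴,q). If w‴ is not dead, then r₂(w) and out₂(w‴,q) differ only by delays. Apply (C) at n−j ≤ n, and then (2). ∎

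**Proposition 6.** The frame above is a logical relation Π, and ⟦M_{1,κ}⟧ Π ⟦M_{2,κ}⟧ for every κ.

*Proof.* Let o be a store operator with result type ρ. By monotonicity, it suffices to consider arguments related by Rⁿ(w) and heaps in Hⁿ(w), and to show that the outcomes lie in Oⁿ_ρ(w).

Repeated use of Lemma 4 gives w′ ≥ₙ w and patterns ū representing the arguments. On each side active at w′, the outcome in question is outᵢ(w′, run o(ū)). Lemma 5(C) and (2) give the claim.

For the library components, take ζ : Δ_κ → Ty(w), related environments and related heaps. Represent the environments by patterns ū in the same way, and use the request start κ(ζ,ū). ∎

## 7. Proof of the theorem

**(a)⇒(b).** Let t ∈ CTr(M). By Lemma 3, C_t[M] terminates. Hence C_t[N] terminates, and so t ∈ Tr(N).

**(b)⇒(c).** This is Proposition 6.

**(c)⇒(d).** Denotations are parametric, so this is the definition of ≲.

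**(d)⇒(e).** Suppose p Π q is one link in a chain from ⟦M⟧ to ⟦N⟧. Every parametric element in the context is Π-related to itself. By Lemma 2, the context preserves the relation, and termination passes from p to q. Follow the chain.

**(e)⇒(a).** Ordinary contexts are among those in (e). By Lemma 1, a closed program terminates exactly when its denotation does.

For the last assertion, index all pairs M_κ ≤ctx N_κ, and form the libraries 𝐌 and 𝐍. If t ∈ CTr(𝐌), then C_t[𝐌] terminates. The context C_t has finitely many holes. Replacing M_κ by N_κ one hole at a time preserves termination, so t ∈ Tr(𝐍). Proposition 6 now gives one logical relation for all the pairs. ∎

**Equations hold exactly.** Every contextual equivalence holds in 𝓜, with its free variables ranging over all parametric values. Examples are

unfold(fold x) = x,  (r := x; !r) = (r := x; x),  (new x; ()) = ().

The first holds only up to a delay in [MP], and the second only up to a delay in [SGB].

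**The model is larger than the syntax.** At nat = μα.1+α, every logical relation is equality on numerals. So every partial function on the natural numbers, computable or not, gives a parametric element. Ordinary contexts separate these elements, so 𝓜 is uncountable. By (e), none of its additional elements distinguishes equivalent programs.

## 8. Two features of the definition are necessary

**Dead worlds.** Consider this form of the deferred divergence example of [DNB], at type ((1→1)→1)→1:

M = λf. let x = new false in let y = new false in  
  f(λ\_. if !x then Ω else y := true); if !y then Ω else x := true

N = λf. f(λ\_. Ω).

In a terminating run involving M, the thunk passed to f is never called. A call after f has returned diverges at once, and an earlier call makes M diverge when f returns. Hence M ≤ctx N.

Let snap be the semantic function that applies its argument to (), and on termination restores the original heap and returns (). In a logical relation without dead worlds, snap is related to itself: (app) transfers termination to the right, and the starting world is a witness. But M terminates on snap and N does not. By Lemma 2, no such relation relates M to N.

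**References depend on types, not only on relations.** Put 0 = μα.α, σ = bool+0 and σ′ = bool+(0×0). Trees are finite, so R at type 0 is empty, and R_σ = R_σ′ in every frame. For r : ref σ and r′ : ref σ′, let

M = (r := in₁ true; r′ := in₁ false; !r),

N = (r := in₁ true; r′ := in₁ false; in₁ true).

These terms are contextually equivalent, because references of different closed types cannot alias.

Suppose a logical relation has R_{ref σ} = R_{ref σ′}. Then the identity, regarded as a cast from ref σ to ref σ′, is related to itself. A context using this cast can alias r and r′, and so distinguish the two terms. By Lemma 2, this relation does not relate M to N. So completeness fails if R_{ref σ} is required to be a function of R_σ alone.

## 9. Scope

The construction is carried out in classical set theory, on the global elements of a guarded domain. I do not claim a formalisation inside guarded type theory. The model is a quotient, and I do not know whether every parametric element is a limit of definable ones. The tests of Lemma 3 use higher-order store, so the theorem does not give full abstraction for store-free FPC.

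## References

- [AHM] S. Abramsky, K. Honda, G. McCusker. A fully abstract game semantics for general references. LICS 1998.
- [AR] P. America, J. Rutten. Solving reflexive domain equations in a category of complete metric spaces. JCSS 39, 1989.
- [BMSS] L. Birkedal, R. Møgelberg, J. Schwinghammer, K. Støvring. First steps in synthetic guarded domain theory: step-indexing in the topos of trees. LMCS 8(4), 2012.
- [BST] L. Birkedal, K. Støvring, J. Thamsborg. Realisability semantics of parametric polymorphism, general references and recursive types. MSCS 20, 2010.
- [DNB] D. Dreyer, G. Neis, L. Birkedal. The impact of higher-order state and control effects on local relational reasoning. JFP 22, 2012.
- [HDNV] C.-K. Hur, D. Dreyer, G. Neis, V. Vafeiadis. The marriage of bisimulations and Kripke logical relations. POPL 2012.
- [JT] G. Jaber, N. Tzevelekos. Trace semantics for polymorphic references. LICS 2016. arXiv:1602.08406.
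- [JTa] G. Jaber, N. Tabareau. Kripke open bisimulation: a marriage of game semantics and operational techniques. APLAS 2015.
- [KKS] O. Kammar, S. Katsumata, P. Saville. Fully abstract models for effectful λ-calculi via category-theoretic logical relations. POPL 2022.
- [L07] J. Laird. A fully abstract trace semantics for general references. ICALP 2007.
- [L10] J. Laird. Game semantics for call-by-value polymorphism. ICALP 2010.
- [LNZ] S. Lasota, D. Nowak, Y. Zhang. On completeness of logical relations for monadic types. arXiv:cs/0612106.
- [MP] R. Møgelberg, M. Paviotti. Denotational semantics of recursive types in synthetic guarded domain theory. LICS 2016; extended version, arXiv, 2018.
- [MT] A. Murawski, N. Tzevelekos. Game semantics for good general references. LICS 2011.
- [NDR] G. Neis, D. Dreyer, A. Rossberg. Non-parametric parametricity. JFP 21, 2011.
- [ORe] P. O'Hearn, J. Reynolds. From Algol to polymorphic linear lambda-calculus. JACM 47, 2000.
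- [ORi] P. O'Hearn, J. Riecke. Kripke logical relations and PCF. Information and Computation 120, 1995.
- [RS] J. Riecke, A. Sandholm. A relational account of call-by-value sequentiality. Information and Computation 179, 2002.
- [SGB] J. Sterling, D. Gratzer, L. Birkedal. Denotational semantics of general store and polymorphism. arXiv:2210.02169.
- [Si] K. Sieber. Full abstraction for the second order subset of an Algol-like language. TCS 168, 1996.
- [Su] E. Sumii. A complete characterization of observational equivalence in polymorphic λ-calculus with general references. CSL 2009.
- [T] N. Tzevelekos. Full abstraction for nominal general references. LMCS 5(3), 2009. arXiv:0907.4477.
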